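\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osupp}{osupp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Homeo}{Homeo}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
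\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{font=\normalfont}

\subjclass[2020]{37A55 (primary), 37B10, 46L55 (secondary)}
\keywords{Conjugacy, Deaconu--Renault system, groupoid C*-algebra, automorphism, generic weight}

\begin{document}

\title{Conjugacy of local homeomorphisms via a single automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Brix, Carlsen, and Eilers showed that a partially defined local homeomorphism of a second-countable locally compact Hausdorff space is determined up to conjugacy by its C*-algebra and the family of all weighted gauge actions. We show that one automorphism suffices: the time-one map of the action given by a generic weight. On a totally disconnected space, one explicit weight works for all local homeomorphisms at once. On a manifold, a weight with this property exists if and only if the dimension is at most one.
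\end{abstract}

\maketitle

\section{Introduction}

The C*-algebra of a dynamical system usually forgets much of the dynamics, and one would like to know how little extra structure is needed to recover the system. For one-sided shifts of finite type, this problem goes back to Cuntz and Krieger~\cite{CK}, who observed that their algebra, its diagonal, and its gauge action are invariant under conjugacy. Matsumoto~\cite{Mat17} proved that, for irreducible shifts, this triple records exactly the eventual conjugacy class. Brix and Carlsen~\cite{BC} showed that eventual conjugacy is strictly weaker than conjugacy, and they characterised conjugacy using the diagonal and a completely positive map. Matsumoto~\cite{Mat22} then characterised it using the diagonal and the gauge actions of all integer-valued potentials.

A general setting for these results is that of \emph{Deaconu--Renault systems} $(\X,\sigma_\X)$, where $\sigma_\X$ is a local homeomorphism defined on an open part of a locally compact Hausdorff space $\X$ \cite{Deaconu, Ren00}. Such a system has a groupoid $\G_\X$, and each \emph{weight} $f\in C(\X,\R)$ gives an action $\gamma^{\X,f}$ of $\R$ on $C^*(\G_\X)$. Armstrong, Brix, Carlsen, and Eilers \cite[Theorem~3.1]{ABCE} proved that two second-countable systems are conjugate if and only if there are a homeomorphism $h\colon\X\to\Y$ and a $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ with
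\begin{equation}\label{eq:abce}
\varphi\circ\gamma_t^{\X,g\circ h}=\gamma_t^{\Y,g}\circ\varphi
\quad\text{for all } t\in\R \text{ and all } g\in C(\Y,\R).
\end{equation}
Their theorem is the closest predecessor of the present work; see \cite{Brix} for a survey. In a related direction, Brownlowe, Laca, Robertson, and Sims~\cite{BLRS} recover a finite graph from a generalised gauge action of a torus on its Toeplitz algebra.

In this paper we show that it is enough to have \eqref{eq:abce} for $t=1$ and for a single weight $g$, which can be any member of a dense $G_\delta$ subset of $C(\Y,\R)$ (Theorem~\ref{thm:main}). The same $g$ works against every system $(\X,\sigma_\X)$. We assume nothing about dimension, compactness, or periodic points, and $\varphi$ is not assumed to preserve the diagonal or the gauge action. We also determine all the isomorphisms $\varphi$ that occur. For another dense set of weights, the homeomorphism $h$ can be removed from the hypotheses (Theorem~\ref{thm:no-h}). Examples show that finitely many locally constant weights are not enough even for the full $2$-shift, and that countably many weights may not be enough without second countability.

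These weights are chosen after $\sigma_\Y$, and the best one could hope for is a weight that depends only on the space $\Y$. We give a formula for such a weight when $\Y$ is second-countable and totally disconnected, which covers all countable directed graphs. In general the hope is false: a manifold carries such a weight if and only if its dimension is at most one (Theorem~\ref{thm:universal}). We also show that the characterisation \eqref{eq:abce} holds without second countability.

The idea of recovering the diagonal as a fixed-point algebra is taken from \cite[Lemma~3.9]{ABCE}. Our passage from C*-algebras to groupoids follows the pattern of the reconstruction theory of Kumjian and Renault \cite{Kumjian, Ren08} and its extensions \cite{CRST, Raad, Komura}. We give a direct argument, since we have neither effectiveness nor a grading, and at first we know the fixed-point algebra on only one side. To pass from groupoids to dynamics we use the values that a weight takes at its local maxima. These values are unchanged by homeomorphisms, and generically they distinguish one step of the dynamics from longer paths in the groupoid.

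Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the characterisation of conjugacy by one automorphism, and Section~\ref{sec:universal} treats weights that do not depend on the dynamics.

\section{Preliminaries}\label{sec:prelim}

We let $\N=\{0,1,2,\dotsc\}$. A \emph{weight} on a locally compact Hausdorff space $\X$ is an element of $C(\X,\R)$. We give $C(\X,\R)$ the topology of uniform convergence on compact sets, which is completely metrisable when $\X$ is second-countable. Isomorphisms of topological groupoids are understood to be homeomorphisms.

\subsection{Deaconu--Renault systems and their groupoids}

A \emph{Deaconu--Renault system} $(\X,\sigma_\X)$ is given by a locally compact Hausdorff space $\X$, an open set $D_\X\subseteq\X$, and a local homeomorphism $\sigma_\X\colon D_\X\to\X$. A \emph{conjugacy} from $(\X,\sigma_\X)$ to $(\Y,\sigma_\Y)$ is a homeomorphism $h\colon\X\to\Y$ such that $h(D_\X)=D_\Y$ and $h\circ\sigma_\X=\sigma_\Y\circ h$ on $D_\X$.

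The groupoid of the system is
\[
\G_\X\coloneqq\{(x,m-n,y) : m,n\in\N,\ \sigma_\X^m(x)\text{ and }\sigma_\X^n(y)\text{ are defined and equal}\},
\]
with product $(x,p,y)(y,q,z)=(x,p+q,z)$. The element $(x,p,y)$ has range $x$, source $y$, and \emph{degree} $p$. The topology is such that each set
\[
Z_\X(m,n)\coloneqq\{(x,m-n,y):\sigma_\X^m(x)=\sigma_\X^n(y)\}
\]
is open and carries the topology inherited from $\X\times\X$. Then $\G_\X$ is a locally compact Hausdorff \'etale groupoid, second-countable if $\X$ is, whose unit space is a clopen copy of $\X$. The map $e_\X\colon D_\X\to\G_\X$ given by $e_\X(x)\coloneqq(x,1,\sigma_\X(x))$ is continuous, and on $Z_\X(m,n)$ we have
\begin{equation}\label{eq:generate}
(x,m-n,y)=e_\X(x)\dotsm e_\X(\sigma_\X^{m-1}(x))\,e_\X(\sigma_\X^{n-1}(y))^{-1}\dotsm e_\X(y)^{-1}.
\end{equation}

Let $\Z[\X]$ be the free abelian group with basis $\{\delta_x:x\in\X\}$. We pair it with weights by $\langle f,\delta_x\rangle\coloneqq f(x)$. For $\eta=(x,m-n,y)\in Z_\X(m,n)$, put
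\[
[\eta]\coloneqq\sum_{i=0}^{m-1}\delta_{\sigma_\X^i(x)}-\sum_{i=0}^{n-1}\delta_{\sigma_\X^i(y)}
\qquad\text{and}\qquad c_f(\eta)\coloneqq\langle f,[\eta]\rangle.
\]
These do not depend on the choice of $m$ and $n$, and $c_f\colon\G_\X\to\R$ is a continuous cocycle with $c_f\circ e_\X=f|_{D_\X}$. The elements of degree $1$ form a clopen set whose range is $D_\X$, so
\[
T_\X\coloneqq\{(x,1,y)\in\G_\X : y=\sigma_\X(x)\text{ or }y=x\}
\]
is closed in $\G_\X$. The first half of the next lemma is essentially \cite[Lemma~3.7]{ABCE}.

\begin{lemma}\label{lem:chains}
Let $\eta\in\G_\X$. If $[\eta]=0$, then $\eta$ is a unit. If $[\eta]=\delta_z$ for some $z\in\X$, then $\eta\in T_\X$.
\end{lemma}

\begin{proof}
Write $\eta=(x,p,y)$. The coefficients of $[\eta]$ sum to $p$. The homomorphism $\Z[D_\X]\to\Z[\X]$ given by $\delta_z\mapsto\delta_z-\delta_{\sigma_\X(z)}$ sends $[\eta]$ to $\delta_x-\delta_y$. So $[\eta]=0$ gives $p=0$ and $x=y$. If $[\eta]=\delta_z$, then $p=1$ and $\delta_x-\delta_y=\delta_z-\delta_{\sigma_\X(z)}$, so either $x=y$ or $(x,y)=(z,\sigma_\X(z))$.
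\end{proof}

\subsection{Deaconu--Renault C*-algebras}

We write $C^*(\G_\X)$ for the reduced C*-algebra of $\G_\X$, which equals the full one by amenability; see \cite[Section~2.3]{ABCE}. Taking matrix coefficients in the regular representations gives an injective contractive linear map $C^*(\G_\X)\to C_0(\G_\X)$. It is the identity on $C_c(\G_\X)$, and the usual formulas for convolution and involution remain valid \cite[Proposition~II.4.2]{Ren80}. No countability is needed for this. We thus regard each $a\in C^*(\G_\X)$ as a function, with open support $\osupp(a)\coloneqq\{\eta:a(\eta)\ne0\}$. The \emph{diagonal} $C_0(\X)$ consists of the $a$ with $\osupp(a)\subseteq\X$, and it contains an approximate unit for $C^*(\G_\X)$.

Pointwise multiplication by a continuous cocycle $\G_\X\to\T$ is an automorphism of $C^*(\G_\X)$. For a weight $f$, we put
\[
\gamma_t^{\X,f}(a)(\eta)\coloneqq\exp(2\pi\mathrm{i}\,t\,c_f(\eta))\,a(\eta)
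\qquad\text{and}\qquad
\alpha^{\X,f}\coloneqq\gamma_1^{\X,f}.
\]

\begin{definition}
A $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ is \emph{implemented by} a conjugacy $\tilde h\colon\X\to\Y$ if there is a continuous cocycle $\omega\colon\G_\X\to\T$ such that
\[
\varphi(a)(\tilde h(x),p,\tilde h(y))=\omega(x,p,y)\,a(x,p,y)
\]
for all $a\in C^*(\G_\X)$ and $(x,p,y)\in\G_\X$.
\end{definition}

Every conjugacy implements a $*$-isomorphism, with $\omega=1$. If $\varphi$ is implemented by $\tilde h$, then $\varphi(u)=u\circ\tilde h^{-1}$ for $u\in C_0(\X)$, and \eqref{eq:abce} holds with $\tilde h$ in place of $h$. Hence, for such $\varphi$ and any weights $f$ and $g$,
\begin{equation}\label{eq:implemented}
\varphi\circ\alpha^{\X,f}=\alpha^{\Y,g}\circ\varphi
\quad\Longleftrightarrow\quad
f-g\circ\tilde h\text{ is integer-valued on }D_\X.
\end{equation}

\section{Characterising conjugacy via a single automorphism}\label{sec:main}

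The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $(\Y,\sigma_\Y)$ be a second-countable Deaconu--Renault system. There is a dense $G_\delta$ set $\mathcal R\subseteq C(\Y,\R)$ such that, for each $g\in\mathcal R$ and each Deaconu--Renault system $(\X,\sigma_\X)$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There is a conjugacy from $(\X,\sigma_\X)$ to $(\Y,\sigma_\Y)$.
\item There are a homeomorphism $h\colon\X\to\Y$ and a groupoid isomorphism $\psi\colon\G_\X\to\G_\Y$ such that $c_{g\circ h}=c_g\circ\psi$.
\item There are a homeomorphism $h\colon\X\to\Y$ and a $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ such that $\varphi\circ\alpha^{\X,g\circ h}=\alpha^{\Y,g}\circ\varphi$.
\end{enumerate}
Moreover, if $h$ and $\varphi$ are as in \textup{(3)}, then $\varphi$ is implemented by a conjugacy that agrees with $h$ on $D_\X$. In particular, $\varphi$ preserves the diagonal and satisfies all of \eqref{eq:abce}.
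\end{theorem}

Taking the two systems to be equal and $h=\id$ gives the following.

\begin{corollary}
If $D_\Y$ is dense in $\Y$ and $g\in\mathcal R$, then the centraliser of $\alpha^{\Y,g}$ in the automorphism group of $C^*(\G_\Y)$ is the abelian group of multiplications by continuous cocycles $\G_\Y\to\T$.
\end{corollary}

To state the version without $h$, we need the notion on which both proofs are based.

\begin{definition}\label{def:rigid}
Let $Q\subseteq\R$ satisfy $Q+\Z=Q$. A \emph{$Q$-peak} of a continuous real-valued function is a point at which the function has a local maximum, not necessarily strict, with value in $Q$. A weight $g$ on a Deaconu--Renault system $(\Y,\sigma_\Y)$ is \emph{$Q$-rigid} if
\begin{enumerate}[label=(R\arabic*)]
\item the $Q$-peaks of $g$ are dense in $\Y$;
\item every $\Z$-peak of $c_g\colon\G_\Y\to\R$ is a unit; and
\item every $Q$-peak of $c_g$ belongs to $T_\Y$.
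\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:no-h}
Let $Q_0$ be a countable dense subset of $(0,1)$ such that $Q_0\cup\{1\}$ is linearly independent over $\mathbb Q$, and let $Q\coloneqq Q_0+\Z$. Let $(\Y,\sigma_\Y)$ be a second-countable Deaconu--Renault system. Then every weight on $\Y$ is a uniform limit of $Q$-rigid weights. If $g$ is $Q$-rigid, $(\X,\sigma_\X)$ is any Deaconu--Renault system, and $f$ is a weight whose $Q$-peaks are dense in $\X$, then the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item There is a conjugacy $\tilde h\colon\X\to\Y$ such that $f-g\circ\tilde h$ is integer-valued on $D_\X$.
\item There is a $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ such that $\varphi\circ\alpha^{\X,f}=\alpha^{\Y,g}\circ\varphi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both theorems rest on Proposition~\ref{prop:rigid}, which shows that rigid weights detect conjugacy. Propositions~\ref{prop:generic} and~\ref{prop:prescribed} supply the rigid weights.
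\end{remark}

We begin with a criterion for a groupoid isomorphism to come from a conjugacy; compare \cite[Proposition~3.8]{ABCE}.

\begin{lemma}\label{lem:groupoid}
Let $\psi\colon\G_\X\to\G_\Y$ be an isomorphism such that $\psi(e_\X(x))\in T_\Y$ for a dense set of $x\in D_\X$. Then $\tilde h\coloneqq\psi|_\X$ is a conjugacy, and $\psi(x,p,y)=(\tilde h(x),p,\tilde h(y))$ for all $(x,p,y)\in\G_\X$.
\end{lemma}

\begin{proof}
Since $T_\Y$ is closed, it contains $\psi(e_\X(x))$ for every $x\in D_\X$. By \eqref{eq:generate}, $\psi$ preserves degrees. This gives the formula for $\psi$, and taking ranges of elements of degree $1$ gives $\tilde h(D_\X)=D_\Y$.

Put $\sigma\coloneqq\sigma_\Y$ and $\tau\coloneqq\tilde h\circ\sigma_\X\circ\tilde h^{-1}$. These maps have the same domain and the same groupoid, and $\tau(y)\in\{y,\sigma(y)\}$ for every $y\in D_\Y$. It remains to show that $\tau(y)=y$ implies $\sigma(y)=y$. Suppose that $\tau(y)=y$. Since $(y,1,\sigma(y))$ lies in the groupoid of $\tau$, there is $m\in\N$ with $y=\tau^{m+1}(y)=\tau^m(\sigma(y))$. The last point is $\sigma^{j+1}(y)$ for some $0\le j\le m$, so $y$ is periodic for $\sigma$. Since $(y,1,y)$ lies in the groupoid of $\sigma$, some iterate $\sigma^l(y)$ is fixed by $\sigma$. Hence $\sigma(y)=y$.
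\end{proof}

The next lemma turns a $*$-isomorphism into a map between groupoids. We state it for families of weights, for use in Section~\ref{sec:universal}.

\begin{lemma}\label{lem:transfer}
Let $(f_i)_{i\in I}$ and $(g_i)_{i\in I}$ be families of weights on Deaconu--Renault systems $(\X,\sigma_\X)$ and $(\Y,\sigma_\Y)$. Let $H_\X$ and $H_\Y$ be the interiors of $\bigcap_i c_{f_i}^{-1}(\Z)$ and $\bigcap_i c_{g_i}^{-1}(\Z)$. Suppose that $H_\Y=\Y$, and that $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ is a $*$-isomorphism with $\varphi\circ\alpha^{\X,f_i}=\alpha^{\Y,g_i}\circ\varphi$ for all $i$. Then there are a proper continuous surjection $\rho\colon\Y\to\X$ and a continuous map
\[
\Psi\colon\{(y,\beta)\in\Y\times\G_\X:\rho(y)=r(\beta)\}\to\G_\Y
\]
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $r(\Psi(y,\beta))=y$ and $\rho(s(\Psi(y,\beta)))=s(\beta)$;
\item $\Psi(y,\beta\beta')=\Psi(y,\beta)\,\Psi(s(\Psi(y,\beta)),\beta')$;
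\item $c_{g_i}(\Psi(y,\beta))-c_{f_i}(\beta)\in\Z$ for all $i$;
\item $\Psi(y,\beta)=y$ whenever $\beta\in H_\X$.
\end{enumerate}
If also $H_\X=\X$, then $\rho$ is a homeomorphism, the formula $\psi(\beta)\coloneqq\Psi(\rho^{-1}(r(\beta)),\beta)$ defines an isomorphism $\psi\colon\G_\X\to\G_\Y$, and there is a continuous cocycle $\omega\colon\G_\X\to\T$ such that
\begin{equation}\label{eq:spatial}
\varphi(\xi)(\psi(\beta))=\omega(\beta)\,\xi(\beta)\quad\text{for all }\xi\in C^*(\G_\X)\text{ and }\beta\in\G_\X.
\end{equation}
\end{lemma}

\begin{proof}
We write $\alpha_i$ for both $\alpha^{\X,f_i}$ and $\alpha^{\Y,g_i}$. An element of either algebra is fixed by every $\alpha_i$ exactly when its open support lies in $H_\X$ or $H_\Y$, respectively. So $\varphi(\xi)\in C_0(\Y)$ whenever $\osupp(\xi)\subseteq H_\X$. In particular, $\varphi$ restricts to an injective homomorphism $C_0(\X)\to C_0(\Y)$. It is nondegenerate, because $C_0(\X)$ contains an approximate unit for $C^*(\G_\X)$. By Gelfand duality, there is a proper continuous surjection $\rho$ with $\varphi(u)=u\circ\rho$ for $u\in C_0(\X)$.

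Let $N_\X$ be the set of $\xi\in C^*(\G_\X)$ such that $r$ and $s$ are injective on $\osupp(\xi)$, and define $N_\Y$ likewise. We claim that $\varphi(N_\X)\subseteq N_\Y$. For $\xi\in N_\X$, the elements $\xi^*\xi$ and $\xi^*\alpha_i(\xi)$ lie in the diagonal, and pointwise evaluation gives $\alpha_i(\xi)(\xi^*\xi)=\xi(\xi^*\alpha_i(\xi))$. The same statements therefore hold for $a\coloneqq\varphi(\xi)$. For $\eta\in O\coloneqq\osupp(a)$, we have $(a^*a)(s(\eta))\ge|a(\eta)|^2>0$, and evaluating at $\eta$ gives
\[
\exp(2\pi\mathrm{i}\,c_{g_i}(\eta))=\frac{(a^*\alpha_i(a))(s(\eta))}{(a^*a)(s(\eta))}.
\]
The right-hand side depends only on $s(\eta)$. So each $c_{g_i}$ is integer-valued on the open set $OO^{-1}$, and hence $OO^{-1}\subseteq H_\Y=\Y$. This says that $s$ is injective on $O$. The same argument for $\xi^*$ shows that $r$ is injective on $O$, which proves the claim.

Now let $\rho(y)=r(\beta)$. Choose $\xi\in N_\X$ with $\xi(\beta)\ne0$, and put $a\coloneqq\varphi(\xi)$. Then $(aa^*)(y)=(\xi\xi^*)(\rho(y))=|\xi(\beta)|^2$. So there is a unique $\eta\in\osupp(a)$ with $r(\eta)=y$, and it satisfies $|a(\eta)|=|\xi(\beta)|$. Define
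\[
\Psi(y,\beta)\coloneqq\eta\qquad\text{and}\qquad\Omega(y,\beta)\coloneqq a(\eta)/\xi(\beta)\in\T.
\]
Neither changes if $\xi$ is replaced by $u\xi$, where $u\in C_c(\X)$ and $u(r(\beta))\ne0$. If $\xi'$ is another choice, then any function in $C_c(\osupp(\xi)\cap\osupp(\xi'))$ that is nonzero at $\beta$ has both the forms $u\xi$ and $u'\xi'$. So $\Psi$ and $\Omega$ are well defined. They are continuous, because one $\xi$ serves for all pairs near $(y,\beta)$ and $r$ restricts to an open embedding of $\osupp(a)$.

For $u\in C_0(\X)$, evaluating $a\varphi(u)a^*=\varphi(\xi u\xi^*)$ at $y$ gives $u(\rho(s(\eta)))=u(s(\beta))$. This proves (i). If $\xi'\in N_\X$ is nonzero at $\beta'$, then $\xi\xi'\in N_\X$ takes the value $\xi(\beta)\xi'(\beta')$ at $\beta\beta'$, and the corresponding statement holds in $N_\Y$. This proves (ii), together with the analogous identity for $\Omega$. Evaluating $\alpha_i(a)a^*=\varphi(\alpha_i(\xi)\xi^*)$ at $y$ gives (iii). If $\beta\in H_\X$, we can take $\xi\in C_c(H_\X)$. Then $a\in C_0(\Y)$, which gives (iv).

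Suppose finally that $H_\X=\X$. Then all of the above also applies to $\varphi^{-1}$. So $\rho$ is a homeomorphism and $\varphi(N_\X)=N_\Y$. By (i) and (ii), $\psi$ is a continuous homomorphism, and the homomorphism obtained in the same way from $\varphi^{-1}$ is its inverse by construction. It follows that $\osupp(\varphi(\xi))=\psi(\osupp(\xi))$ for $\xi\in N_\X$. Hence \eqref{eq:spatial} holds for $\xi\in N_\X$, with $\omega(\beta)\coloneqq\Omega(\rho^{-1}(r(\beta)),\beta)$. It holds for all $\xi$ because $N_\X$ spans a dense subspace.
\end{proof}

In the following proposition, the hypothesis on $f$ does not involve $\sigma_\X$. This is the reason that one weight on $\Y$ works against all systems.

\begin{proposition}\label{prop:rigid}
Let $(\X,\sigma_\X)$ and $(\Y,\sigma_\Y)$ be Deaconu--Renault systems, and let $Q\subseteq\R$ satisfy $Q+\Z=Q$. Let $g$ be a $Q$-rigid weight on $\Y$, and let $f$ be a weight whose $Q$-peaks are dense in $\X$. Then every $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ with $\varphi\circ\alpha^{\X,f}=\alpha^{\Y,g}\circ\varphi$ is implemented by a conjugacy.
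\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:transfer} for the families $\{f\}$ and $\{g\}$. The function $c_g$ is locally constant on the open set $H_\Y$, so each point of $H_\Y$ is a $\Z$-peak of $c_g$. By (R2), $H_\Y=\Y$, and we obtain $\rho$ and $\Psi$.

For $y\in\rho^{-1}(D_\X)$, put $b(y)\coloneqq\Psi(y,e_\X(\rho(y)))$. Then $b$ is a continuous section of the local homeomorphism $r$ over an open set, so it is an open map. By (iii), the function $c_g\circ b-f\circ\rho$ is integer-valued, and hence locally constant. If $x\in D_\X$ is a $Q$-peak of $f$ and $\rho(y)=x$, then $y$ is a $Q$-peak of $f\circ\rho$, and therefore $b(y)$ is a $Q$-peak of $c_g$. By (R3),
\begin{equation}\label{eq:peaks}
b(\rho^{-1}(x))\subseteq T_\Y\quad\text{for every $Q$-peak $x\in D_\X$ of $f$.}
\end{equation}
Let $W$ be the set of $x\in D_\X$ such that $b(y)$ has degree $1$ for all $y\in\rho^{-1}(x)$. It is dense in $D_\X$ by \eqref{eq:peaks}. It is open because the degree is locally constant and $\rho\colon\rho^{-1}(D_\X)\to D_\X$ is a closed map.

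We next show that $H_\X=\X$. By (i), (iv), and the surjectivity of $\rho$, we have $r=s$ on $H_\X$. So it is enough to show that $m=n$ whenever $H_\X\cap Z_\X(m,n)$ is nonempty. The range of this intersection is open, and the powers of $\sigma_\X$ are continuous and open. The range therefore contains a point $x$ such that $\sigma_\X^i(x)\in W$ for $0\le i<\max\{m,n\}$. Fix $y\in\rho^{-1}(x)$, and put $\beta_l\coloneqq(x,l,\sigma_\X^l(x))$ for $l\in\{m,n\}$. By (i), (ii), and \eqref{eq:generate}, the element $\Psi(y,\beta_l)$ has degree $l$. On the other hand, $\beta_m=(x,m-n,x)\beta_n$ and $(x,m-n,x)\in H_\X$, so $\Psi(y,\beta_m)=\Psi(y,\beta_n)$ by (ii) and (iv). Thus $m=n$.

The last part of Lemma~\ref{lem:transfer} now gives an isomorphism $\psi$ satisfying \eqref{eq:spatial}. By \eqref{eq:peaks}, Lemma~\ref{lem:groupoid} applies to $\psi$, and the result follows.
\end{proof}

We turn to the existence of rigid weights. For the next two propositions, let $(\Y,\sigma_\Y)$ be second-countable, and fix a compatible metric $\dist$ on $\Y$. Fix countable families $\mathcal K$ and $\mathcal L$ of nonempty compact subsets of $\G_\Y$ and of $\Y$, each containing a neighbourhood basis at every point. For $K\in\mathcal K$ and $L\in\mathcal L$, put
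\[
M_K(g)\coloneqq\max_{\eta\in K}c_g(\eta)\qquad\text{and}\qquad m_L(g)\coloneqq\max_{y\in L}g(y).
\]
These are continuous functions on $C(\Y,\R)$. For $M_K$, this holds because $K$ is a finite union of compact subsets of sets $Z_\Y(m,n)$. Since $\Y$ and $T_\Y$ are closed, a local maximum of $c_g$ at a point outside one of these two sets has value $M_K(g)$ for some $K\in\mathcal K$ disjoint from that set.

\begin{proposition}\label{prop:generic}
For a weight $g$ on $\Y$, let $Q_g\coloneqq\{g(y): g\text{ has a local maximum at }y\}+\Z$. There is a dense $G_\delta$ set $\mathcal R\subseteq C(\Y,\R)$ such that each $g\in\mathcal R$ is $Q_g$-rigid, and satisfies $g(y)-g(y')\notin\Z$ whenever it has local maxima at distinct points $y$ and $y'$.
\end{proposition}

\begin{proof}
Consider the following countably many conditions on $g$. Here $k\in\Z$, $K\in\mathcal K$, $L,L'\in\mathcal L$, and $U$ runs through a countable basis of nonempty open subsets of $\Y$.
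\begin{enumerate}[label=(\alph*)]
\item There are a compact set $N\subseteq U$ and $y\in N$ such that $g<g(y)$ on $\partial N$.
\item $M_K(g)\ne k$, when $K\cap\Y=\varnothing$.
\item $M_K(g)-m_L(g)\ne k$, when $K\cap T_\Y=\varnothing$.
\item $m_L(g)-m_{L'}(g)\ne k$, when $L\cap L'=\varnothing$.
\end{enumerate}
The conditions (a), (b), and (c) imply (R1), (R2), and (R3) for $Q_g$, and the conditions (d) imply the last assertion. Each condition is open, so by the Baire category theorem it is enough to show that each is dense.

For (a), take a compact neighbourhood $N\subseteq U$ of a point $y$ on which $g$ is nearly constant, and add a small bump at $y$ supported in the interior of $N$. For (d), add a small multiple of a weight that is $1$ on $L$ and $0$ on $L'$. For (b), suppose that $M_K(g)=c_g(\eta)=k$ with $\eta\in K$. By Lemma~\ref{lem:chains}, $[\eta]\ne0$, so there is a weight $u$ with $\langle u,[\eta]\rangle>0$. Then $M_K(g+tu)>k$ for all $t>0$.

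For (c), suppose that $M_K-m_L=k$ on a nonempty open set of weights. This set contains a weight $g$ that attains its maximum on $L$ at exactly one point $y$: start from any member, let $y$ be one of its maximisers on $L$, and subtract a small multiple of $\dist(\cdot,y)$. Choose $\eta\in K$ with $c_g(\eta)=M_K(g)$.

Suppose first that $[\eta]$ is not a multiple of $\delta_y$. Then there is a real-valued $u\in C_c(\Y\setminus\{y\})$ with $\langle u,[\eta]\rangle>0$. For small $t>0$ we have $m_L(g+tu)=m_L(g)$ and $M_K(g+tu)>M_K(g)$, a contradiction. So $[\eta]=p\delta_y$ for some $p\in\Z$, and $p\ne1$ by Lemma~\ref{lem:chains}. For every constant $t$,
\[
M_K(g+t)-m_L(g+t)\ge k+(p-1)t.
\]
This gives a contradiction when $t$ is small and has the sign of $p-1$.
\end{proof}

\begin{proposition}\label{prop:prescribed}
For $Q$ as in Theorem~\ref{thm:no-h}, every weight on $\Y$ is a uniform limit of $Q$-rigid weights.
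\end{proposition}

\begin{proof}
A weight $g$ is $Q$-rigid if it meets the following countably many requirements.
\begin{enumerate}[label=(\alph*)]
\item $g$ has a $Q$-peak in $U$, for $U$ in a countable basis of nonempty open sets.
\item $M_K(g)\ne q$, for $K\in\mathcal K$ and $q\in\R$ such that either $q\in\Z$ and $K\cap\Y=\varnothing$, or $q\in Q$ and $K\cap T_\Y=\varnothing$.
\end{enumerate}
Starting from a given weight, we meet these one at a time by uniformly small perturbations. At each stage we have a weight $g$, a finite set $P\subseteq\Y$ (initially empty), and a compact neighbourhood $L_p$ of each $p\in P$, with two properties: $g<g(p)$ on $L_p\setminus\{p\}$, and the numbers $g(p)$ lie in $Q$ and are distinct modulo $\Z$. If $N$ is a compact set disjoint from $P$, then every sufficiently small perturbation supported in $N$ preserves both properties.

Consider a requirement (a). If $U$ meets $P$, we do nothing. Otherwise, choose $p\in U$ and a compact neighbourhood $N\subseteq U$ of $p$. Choose $q\in Q$ close to $g(p)$ and distinct modulo $\Z$ from the values of $g$ on $P$. Choose a small compact neighbourhood $L_p$ of $p$ in the interior of $N$. The function $q-\dist(\cdot,p)-g$ is then as small as we wish on $L_p$. By Tietze's theorem, it extends from $L_p$ to an equally small weight supported in $N$. Add this weight to $g$, and add $p$ to $P$.

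Consider a requirement (b), and suppose that $M_K(g)=c_g(\eta)=q$ with $\eta\in K$. If $[\eta]=\sum_{p\in P}n_p\delta_p$, then $q=\sum_p n_pg(p)$. Linear independence then gives $[\eta]=0$ if $q\in\Z$, and $[\eta]=\delta_p$ for some $p$ if $q\in Q$. Lemma~\ref{lem:chains} excludes both cases. So there is a real-valued $u\in C_c(\Y\setminus P)$ with $\langle u,[\eta]\rangle>0$. Adding a small positive multiple of $u$ to $g$ makes $M_K(g)>q$.

The requirements (b) are open conditions. We can therefore make the successive perturbations so small that the weights converge uniformly, and that the limit is as close as we wish to the initial weight and meets every requirement (b). Once a point $p$ has been added to $P$, the value at $p$ never changes, and it remains the maximum on $L_p$ in the limit. So the limit also meets every requirement (a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:no-h}]
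Theorem~\ref{thm:no-h} follows from Propositions~\ref{prop:rigid} and~\ref{prop:prescribed} and from \eqref{eq:implemented}.

For Theorem~\ref{thm:main}, take $\mathcal R$ from Proposition~\ref{prop:generic}. A conjugacy $h$ gives (2) with $\psi(x,p,y)=(h(x),p,h(y))$, and (2) gives (3) with $\varphi(a)=a\circ\psi^{-1}$. Let $h$ and $\varphi$ be as in (3). The $Q_g$-peaks of $g\circ h$ are dense in $\X$, so Proposition~\ref{prop:rigid} shows that $\varphi$ is implemented by a conjugacy $\tilde h$. This gives (1).

By \eqref{eq:implemented}, the function $g\circ h-g\circ\tilde h$ is integer-valued, and hence locally constant, on $D_\X$. Suppose that $x\in D_\X$ and that $g$ has a local maximum at $h(x)$. Then $g$ also has one at $\tilde h(x)$, with the same value modulo $\Z$, so $h(x)=\tilde h(x)$ by Proposition~\ref{prop:generic}. Such points are dense in $D_\X$, so $h=\tilde h$ on $D_\X$. Since $\gamma^{\X,f}$ depends only on $f|_{D_\X}$, we obtain \eqref{eq:abce}.
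\end{proof}

To see the limits of Theorem~\ref{thm:main}, we use a way of changing the dynamics that a given weight cannot detect.

\begin{lemma}\label{lem:reroute}
Let $(\Y,\sigma)$ and $(\Y,\tau)$ be Deaconu--Renault systems with a common domain $D$, such that $\sigma=\tau$ outside a relatively clopen set $C\subseteq D$. Let $g$ be a weight and let $m\in\N$. Suppose that, for each $x\in C$, the points $y\coloneqq\sigma(x)$ and $z\coloneqq\tau(x)$ satisfy
\[
\sigma^m(y)=\sigma^m(z),\qquad \sum_{i=0}^{m-1}g(\sigma^i(y))=\sum_{i=0}^{m-1}g(\sigma^i(z)),
\]
and $\sigma^i(y),\sigma^i(z)\notin C$ for $0\le i<m$. Then the two systems have the same topological groupoid and the same cocycle $c_g$. In particular, they have the same C*-algebra and the same action $\gamma^{\Y,g}$.
\end{lemma}

\begin{proof}
The map $x\mapsto(x,1,\tau(x))$ sends $C$ into the set $Z(m+1,m)$ defined by $\sigma$, and it sends $D\setminus C$ into $Z(1,0)$. So it is a continuous map into the groupoid of $\sigma$. The cocycle $c_g$ of $\sigma$ takes the value $g(x)$ at $(x,1,\tau(x))$. By \eqref{eq:generate}, the groupoid of $\tau$ is contained in that of $\sigma$, and the inclusion is continuous and preserves $c_g$. The hypotheses are symmetric in $\sigma$ and $\tau$, because $\sigma^i$ and $\tau^i$ agree at $y$ and $z$ for $i\le m$. This gives the reverse inclusion.
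\end{proof}

\begin{example}
No finite family of locally constant weights detects conjugacy to the full shift $\sigma$ on $\Y=\{0,1\}^\N$. Suppose that the weights depend only on the first $k\ge1$ coordinates. Consider the words
\[
w\coloneqq0^k1\,0^k11\,0^k\qquad\text{and}\qquad w'\coloneqq0^k11\,0^k1\,0^k
\]
of length $m\coloneqq3k+3$. For $z\in\Y$, the blocks of length $k$ that start in the first $m$ positions of $wz$ are those of $w'z$, in a different order. Let $C$ be the cylinder set of $1w0^m$. Put $\tau(1w0^mz)\coloneqq w'0^mz$, and put $\tau\coloneqq\sigma$ outside $C$.

A point of $C$ has four $1$s among its first $m+1$ symbols. For $0\le i<m$, the points $\sigma^i(w0^mz)$ and $\sigma^i(w'0^mz)$ have at most three. So Lemma~\ref{lem:reroute} applies to each of the weights. But $w'0^mz$ has three preimages under $\tau$, so $\tau$ is not conjugate to $\sigma$. In particular, finitely many of the integer-valued potentials used in \cite{Mat22} cannot replace the weight in Theorem~\ref{thm:main}.
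\end{example}

\begin{example}
Second countability cannot be dropped from Theorem~\ref{thm:main}, even if countably many weights are allowed. Let $A$ be a set of cardinality greater than $2^{\aleph_0}$. On the discrete space $\Y\coloneqq\{o\}\sqcup(A\times\{0,1\})$, put $\sigma(a,0)\coloneqq(a,1)$ and $\sigma(a,1)\coloneqq o$. Given countably many weights, there are $a\ne b$ such that each weight takes the same value at $(a,1)$ and $(b,1)$. Let $\tau$ agree with $\sigma$, except that $\tau(a,0)\coloneqq(b,1)$. Lemma~\ref{lem:reroute} applies with $m=1$. The systems are not conjugate, since only for $\tau$ does a point of the domain have two preimages.
\end{example}

\section{Choosing the weight independently of the dynamics}\label{sec:universal}

Let $\Y$ be a locally compact Hausdorff space. We call a set $\FF$ of weights on $\Y$ \emph{universal} if the following holds for all Deaconu--Renault systems $(\X,\sigma_\X)$ and $(\Y,\sigma_\Y)$: if there are a homeomorphism $h\colon\X\to\Y$ and a $*$-isomorphism $\varphi\colon C^*(\G_\X)\to C^*(\G_\Y)$ such that
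\begin{equation}\label{eq:family}
\varphi\circ\alpha^{\X,g\circ h}=\alpha^{\Y,g}\circ\varphi\quad\text{for all }g\in\FF,
\end{equation}
then the systems are conjugate. A weight $g$ is universal if $\{g\}$ is. By a manifold we mean a nonempty second-countable topological manifold without boundary.

\begin{theorem}\label{thm:universal}
Let $\Y$ be a locally compact Hausdorff space.
\begin{enumerate}[label=(\arabic*)]
\item The set $C(\Y,\R)$ is universal.
\item Suppose that $\Y$ is second-countable and totally disconnected. Let $(C_n)_{n\ge1}$ be a sequence of compact open sets in which each member of some basis occurs infinitely often. Then the weight $g\coloneqq\sum_{n\ge1}2^{-n^2}1_{C_n}$ is universal.
\item If $\Y$ is a manifold, then it has a universal weight if and only if $\dim\Y\le1$.
\end{enumerate}
\end{theorem}

The boundary-path space $\partial E$ of a countable directed graph $E$ is second-countable and totally disconnected, and the C*-algebra of its shift map is the graph algebra $C^*(E)$; see \cite[Section~2]{ABCE}. So part (2) strengthens \cite[Corollary~3.3]{ABCE} as follows.

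\begin{corollary}
Let $E$ and $F$ be countable directed graphs, and let $g$ be a weight on $\partial F$ as in Theorem~\ref{thm:universal}\textup{(2)}. The shifts on $\partial E$ and $\partial F$ are conjugate if and only if, for some homeomorphism $h\colon\partial E\to\partial F$, there is a $*$-isomorphism $C^*(E)\to C^*(F)$ that intertwines $\alpha^{\partial E,g\circ h}$ and $\alpha^{\partial F,g}$.
\end{corollary}

The positive statements in Theorem~\ref{thm:universal} all come from one property.

\begin{definition}
A set $\FF$ of weights on $\Y$ is \emph{independent} if the following holds. Whenever $U\subseteq\Y$ is nonempty and open, $\theta_1,\dotsc,\theta_l\colon U\to\Y$ are open embeddings with pairwise disjoint images ($l\ge1$), and $n_1,\dotsc,n_l$ are nonzero integers, there is $g\in\FF$ such that $\sum_j n_j\,g\circ\theta_j$ is not integer-valued.
\end{definition}

\begin{proposition}\label{prop:independent}
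Let $\FF$ be independent. If $h$ and $\varphi$ satisfy \eqref{eq:family}, then $\varphi$ is implemented by a conjugacy that agrees with $h$ on $D_\X$. In particular, $\FF$ is universal.
\end{proposition}

\begin{proof}
We identify the spaces $\X$ and $\Y$ by means of $h$. Let $\theta_1,\dotsc,\theta_l$ be local homeomorphisms from an open set $U\subseteq\Y$ to $\Y$. By shrinking once for each pair, we see that every nonempty open subset of $U$ contains a nonempty open set on which the $\theta_j$ are injective, and any two of them either agree or have disjoint images. Independence therefore has the following consequence. If $\mu(y)=\sum_j\pm\delta_{\theta_j(y)}$ and $\langle g,\mu(y)\rangle\in\Z$ for all $y\in U$ and $g\in\FF$, then $\mu$ vanishes on a dense subset of $U$.

For a continuous local section $b$ of the range map of either groupoid, the map $y\mapsto[b(y)]$ is locally of this form. So, in the notation of Lemma~\ref{lem:transfer}, we have $[\eta]=0$ for a dense set of $\eta$ in $H_\X$ and in $H_\Y$. These $\eta$ are units by Lemma~\ref{lem:chains}. The unit spaces are closed, so $H_\X=\X$ and $H_\Y=\Y$.

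Let $\psi$ be the isomorphism given by Lemma~\ref{lem:transfer}, and put $\mu(x)\coloneqq[\psi(e_\X(x))]-\delta_x$ for $x\in D_\X$. This map is also locally of the above form, and $\langle g,\mu(x)\rangle\in\Z$ for $g\in\FF$ by Lemma~\ref{lem:transfer}(iii). So $\mu$ vanishes on a dense subset of $D_\X$. By Lemmas~\ref{lem:chains} and~\ref{lem:groupoid} and by \eqref{eq:spatial}, the map $\tilde h\coloneqq\psi|_\X$ is a conjugacy that implements $\varphi$. Now $\mu(x)=\delta_{\tilde h(x)}-\delta_x$, so $\tilde h$ is the identity on a dense subset of $D_\X$, and hence on $D_\X$.
\end{proof}

The formula in the next proposition is a variant of von Neumann's construction of independent numbers by lacunary series~\cite{vN}.

\begin{proposition}\label{prop:positive}
The set $C(\Y,\R)$ is independent, and so is $\{g\}$ for the weight $g$ in Theorem~\ref{thm:universal}\textup{(2)}. If $\Y$ is a one-dimensional manifold, then $\{g\}$ is independent for a comeagre set of weights $g$.
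\end{proposition}

\begin{proof}
The first statement follows from Urysohn's lemma. For the second, let $0\ne\mu\in\Z[\Y]$. The integers $a_n\coloneqq\langle1_{C_n},\mu\rangle$ are bounded, and infinitely many of them are nonzero. As $N\to\infty$,
\[
2^{N^2}\langle g,\mu\rangle\equiv2^{-2N-1}\big(a_{N+1}+o(1)\big)\pmod\Z.
\]
Taking $N$ large with $a_{N+1}\ne0$ shows that $\langle g,\mu\rangle\notin\Z$.

Now let $\Y$ be a one-dimensional manifold. Fix a countable family of compact arcs that contains a neighbourhood basis at each point. Suppose that $\{g\}$ is not independent. After reparametrising by $\theta_1$ and shrinking, we find disjoint arcs $I_1,\dotsc,I_l$ in the family, nonzero integers $n_1,\dotsc,n_l$, and embeddings $\theta_j\colon I_1\to I_j$ with $\theta_1=\id$, such that $\sum_jn_j\,g\circ\theta_j$ is constant. It suffices to fix the arcs and the integers, and to show that the set $B$ of weights admitting such embeddings is nowhere dense.

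Every nonempty open set of weights contains a weight $g_1$ that has finite total variation on $I_2,\dotsc,I_l$ and satisfies
\[
\sum_{i=1}^N|g_1(t_i)-g_1(t_{i-1})|>\sum_{j=2}^l|n_j|\Var(g_1|_{I_j})
\]
for some points $t_0<\dotsb<t_N$ of $I_1$. Indeed, we can approximate by piecewise linear functions on the arcs and then add a small, rapidly oscillating function on $I_1$. Suppose that $g\in B$ is within $\eps$ of $g_1$ on all the arcs. The corresponding maps $\theta_j$ are monotone, so the left-hand side above is at most the right-hand side plus $2N\eps\sum_{j=1}^l|n_j|$. This is impossible for small $\eps$, so a neighbourhood of $g_1$ is disjoint from $B$.
\end{proof}

In higher dimensions there are so many homeomorphisms that every weight satisfies a relation. The next lemma is the main step in showing this. Its use of shifted grids, in which each point misses only a few of the families of cubes, comes from Kolmogorov's proof of his superposition theorem~\cite{Kolmogorov}.

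\begin{lemma}\label{lem:flexible}
Let $d\ge2$, $n\coloneqq300d$, $I\coloneqq[0,1]^d$, and $\delta>0$. Let $w_1,\dotsc,w_n\colon\R^d\to\R$ be continuous functions, none of which is constant on a nonempty open set. For $\kappa\in\Homeo(\R^d)^n$, put $F(\kappa)\coloneqq\sum_{j=1}^n(w_j\circ\kappa_j)|_I$. Then the closure of
\[
\{F(\kappa):|\kappa_j(x)-x|\le\delta\text{ for all $j$ and all $x\in\R^d$}\}
\]
has nonempty interior in $C(I,\R)$.
\end{lemma}

\begin{proof}
\emph{Step 1: grids.}
Let $\PP_{j,l}$ be the tiling of $\R^d$ by closed cubes of side $2^{-l}$ with vertices in $j\sqrt2\,(1,\dotsc,1)+2^{-l}\Z^d$. For fixed $l$, the sets $j\sqrt2+2^{-l}\Z$ with $1\le j\le n$ are at positive distance from one another. So we can choose a concentric closed cube in the interior of each tile, called its \emph{core}, such that each $x\in\R^d$ lies in a core of $\PP_{j,l}$ for all but at most $d$ indices $j$.

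Fix $l_0$ with $2^{-l_0}\sqrt d\le\delta$. Call $\kappa$ \emph{admissible} if each $\kappa_j$ maps every cube of $\PP_{j,l_0}$ onto itself. Such maps move points by at most $\delta$. By a \emph{$j$-cell} we mean the interior of one of the finitely many cubes of $\PP_{j,l_0}$ that meet $I$. Choose $\eps_0>0$ such that each $w_j$ has oscillation greater than $3\eps_0$ on each $j$-cell.

\emph{Step 2: flexible points.}
Call $y$ \emph{$(j,\eps)$-flexible} if it lies on a path in a $j$-cell along which $w_j-w_j(y)$ stays in $(-2\eps,2\eps)$ and takes both a value above $\eps$ and a value below $-\eps$. These points form an open set. We will use the following observation. If $w_j$ takes both values $v\pm\eps/2$ on a path in a $j$-cell, then the path contains a $(j,\eps/3)$-flexible point at which $w_j=v$. To see this, pass to a subpath on which the range of $w_j$ is exactly $[v-\eps/2,v+\eps/2]$. In particular, each $j$-cell contains a $(j,\eps_0)$-flexible point.

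Let $\eps\le\eps_0$, and let $y$ lie in a $j$-cell. Call $y'$ \emph{reachable} from $y$ if the two are joined by a path in that cell along which $|w_j-w_j(y)|<2\eps$. This is an open condition on $y'$. The observation has two consequences.
\begin{enumerate}[label=(\Alph*)]
\item Some $(j,\eps/3)$-flexible point $y'$ is reachable from $y$. Indeed, there is a path from $y$ in the cell on which $|w_j-w_j(y)|$ reaches $\eps$, and we stop it when this first happens.
\item If $y$ is $(j,\eps)$-flexible and $|t|\le\eps/2$, then we can take $y'$ in (A) with $w_j(y')=w_j(y)+t$.
\end{enumerate}

Call an admissible $\kappa$ \emph{$\eps$-good} if, for each $x\in I$, the point $\kappa_j(x)$ is $(j,\eps)$-flexible for all but at most $d$ indices $j$. There is an $\eps_0$-good tuple $\kappa^0$: in each $j$-cell, use a compactly supported homeomorphism that moves the core into the open set of $(j,\eps_0)$-flexible points.

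\emph{Step 3: reducing the error.}
Let $a\in C(I,\R)$ and $\eps\le\eps_0$, and suppose that $\kappa$ is $\eps$-good with $\|a-F(\kappa)\|\le n\eps/2$. We will construct an $(\eps/3)$-good $\kappa'$ with $\|a-F(\kappa')\|\le n\eps/6$. By iteration, every $a$ within $n\eps_0/2$ of $F(\kappa^0)$ then lies in the closure in the statement, which proves the lemma.

Extend $(a-F(\kappa))/n$ to a continuous function $t\colon\R^d\to[-\eps/2,\eps/2]$. By uniform continuity and the Lebesgue number lemma, we can choose $l\ge l_0$ such that:
\begin{itemize}
\item $t$ and $w_j\circ\kappa_j$ oscillate by less than $\eps/100$ on each cube of $\PP_{j,l}$ that meets $I$;
\item for each $x\in I$ and all but at most $d$ indices $j$, the map $\kappa_j$ sends every cube of $\PP_{j,l}$ containing $x$ into the set of $(j,\eps)$-flexible points.
\end{itemize}
Fix $j$. For each $P\in\PP_{j,l}$ that meets $I$, let $x_P$ be its centre, and put $y_P\coloneqq\kappa_j(x_P)$. This point lies in a $j$-cell $V_P$. By (A), choose a $(j,\eps/3)$-flexible point $y_P'$ that is reachable from $y_P$. By (B), we can arrange that
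\[
|w_j(y'_P)-w_j(y_P)-t(x_P)|<\eps/100\quad\text{whenever $y_P$ is $(j,\eps)$-flexible.}
\]
Each $y_P'$ is chosen from a nonempty open set, so we can take all the points $y_P$ and $y_P'$ to be distinct.

By reachability, there is $m_P\in\Z$ such that $y_P$ and $y_P'$ lie in the same component of the open set
\[
\{y\in V_P:4m_P\eps<w_j(y)<4(m_P+2)\eps\}.
\]
For $m_P$ of a fixed parity, any two of these components are equal or disjoint. Since $d\ge2$, the compactly supported homeomorphisms of a connected open subset of $\R^d$ act transitively on tuples of distinct points of any given length. So there is a homeomorphism, preserving each of the components with $m_P$ even and fixing all other points, that sends $y_P$ to $y_P'$ when $m_P$ is even and fixes $y_P$ when $m_P$ is odd. There is a similar homeomorphism for the components with $m_P$ odd that sends $y_P$ to $y_P'$ when $m_P$ is odd and fixes $y_P'$ when $m_P$ is even. Each changes $w_j$ by less than $8\eps$. Their composite $\lambda_j$ preserves the cubes of $\PP_{j,l_0}$, and it satisfies
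\[
\lambda_j(y_P)=y'_P\text{ for all }P\qquad\text{and}\qquad|w_j\circ\lambda_j-w_j|<16\eps.
\]
Let $\nu_j$ be a homeomorphism that preserves every cube of $\PP_{j,l}$ and shrinks each core radially towards its centre. Put $\kappa_j'\coloneqq\lambda_j\circ\kappa_j\circ\nu_j$. If the cores are shrunk enough, then $\kappa'_j$ sends the core of each $P$ meeting $I$ to $(j,\eps/3)$-flexible points at which $w_j$ is within $\eps/100$ of $w_j(y_P')$. By the choice of the cores, $\kappa'$ is $(\eps/3)$-good.

Finally, fix $x\in I$ and put $\Delta_j\coloneqq w_j(\kappa_j'(x))-w_j(\kappa_j(x))-t(x)$, so that $F(\kappa')(x)-a(x)=\sum_j\Delta_j$. For every $j$, we have $|\Delta_j|\le16\eps+\eps/100+\eps/2\le17\eps$. For all but at most $2d$ indices $j$, the point $x$ lies in the core of a cube $P\in\PP_{j,l}$ such that $y_P$ is $(j,\eps)$-flexible. For these indices, the four estimates by $\eps/100$ above give $|\Delta_j|\le4\eps/100$. Hence
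\[
|F(\kappa')(x)-a(x)|\le34d\eps+n\eps/25=46d\eps\le n\eps/6.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:negative}
Let $\Y$ be a manifold of dimension $d\ge2$, and let $g$ be any weight on $\Y$. There are nonconjugate Deaconu--Renault systems $(\Y,\sigma)$ and $(\Y,\tau)$ with the same topological groupoid and the same cocycle $c_g$.
\end{proposition}

\begin{proof}
We claim that there are $m\ge1$, a nonempty open set $U\subseteq\R^d$, and open embeddings $\theta_0,\dotsc,\theta_m,\theta_0',\dotsc,\theta_m',\zeta\colon U\to\Y$ with pairwise disjoint images, such that
\begin{equation}\label{eq:relation}
\sum_{j=1}^m g\circ\theta_j=\sum_{j=1}^m g\circ\theta_j'.
\end{equation}
If $g$ is constant on a nonempty open set, take $m=1$ and five disjoint balls in that set. Otherwise, let $n\coloneqq300d$, choose open embeddings $\iota_0,\dotsc,\iota_{n+3}\colon\R^d\to\Y$ with disjoint images, and put $w_j\coloneqq g\circ\iota_j$. Define $I$ and $F$ from $w_1,\dotsc,w_n$ as in Lemma~\ref{lem:flexible}.

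In the compact-open topology, $\Homeo(\R^d)^n$ is a Polish space and $F$ is continuous. Given $\kappa$, apply Lemma~\ref{lem:flexible} to the functions $w_j\circ\kappa_j$, with $\delta$ small. This shows that $F$ maps each neighbourhood of $\kappa$ onto a set whose closure has nonempty interior. So the preimage under $F$ of a closed nowhere dense set is nowhere dense. By the Baire category theorem, the range $E$ of $F$ is not meagre. It is analytic, so it has the Baire property \cite[Theorem~21.6]{Kechris}. Pettis' theorem \cite[Theorem~9.9]{Kechris} says that, for a nonmeagre set $E$ with the Baire property, $E-E$ is a neighbourhood of $0$.

Let $\kappa_0$ be translation by a small nonzero vector, and let $\kappa_0'\coloneqq\id$. Then $(w_0\circ\kappa_0-w_0)|_I\in E-E$. So there are $\kappa_j,\kappa_j'\in\Homeo(\R^d)$, for $1\le j\le n$, such that
\[
\sum_{j=0}^n g\circ\iota_j\circ\kappa_j=\sum_{j=0}^n g\circ\iota_j\circ\kappa_j'\quad\text{on }I.
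\]
Pass to a nonempty open set $U\subseteq(0,1)^d$ on which, for each $j$, the maps $\kappa_j$ and $\kappa_j'$ either agree or have disjoint images. Cancel the terms for which they agree. The terms with $j=0$ survive, so relabelling gives \eqref{eq:relation} with $m\ge1$. For $\theta_0$, $\theta_0'$, and $\zeta$, take the restrictions to $U$ of $\iota_{n+1}$, $\iota_{n+2}$, and $\iota_{n+3}$. This proves the claim.

Define $\sigma$ on $\bigcup_{j=0}^m(\theta_j(U)\cup\theta_j'(U))$ by
\[
\theta_0(u)\mapsto\theta_1(u)\mapsto\dotsb\mapsto\theta_m(u)\mapsto\zeta(u),\qquad
\theta_0'(u)\mapsto\theta_1'(u)\mapsto\dotsb\mapsto\theta_m'(u)\mapsto\zeta(u),
\]
for $u\in U$. Let $\tau$ agree with $\sigma$, except that $\tau(\theta_0'(u))\coloneqq\theta_1(u)$. By \eqref{eq:relation}, Lemma~\ref{lem:reroute} applies with $C=\theta_0'(U)$. Each point of the common domain has at most one preimage under $\sigma$, whereas $\theta_1(u)$ has two under $\tau$. So the systems are not conjugate.
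\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Propositions~\ref{prop:independent} and~\ref{prop:positive} give (1), (2), and the existence of a universal weight in dimension one. Dimension zero is covered by (2). Proposition~\ref{prop:negative} shows that no weight is universal in dimension at least two.
\end{proof}

\begin{remark}
The maps in Proposition~\ref{prop:negative} are only partially defined. We do not know whether, on every manifold, some weight works simultaneously for all globally defined local homeomorphisms.
\end{remark}

\end{document}
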